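# Large deviations for the number of edges of random polytopes in dimension five and in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle (LDP) for the number of edges of the convex hull of $n$ uniform points in a smooth convex body in $\mathbb R^d$, for $d=5$ and for every sufficiently large $d$. The speed is $\sqrt N\log N$, where $N=n^{(d-1)/(d+1)}$ is the order of the mean, and the rate function is explicit. For $d=5$ we obtain the logarithmic upper-tail asymptotics of the number of $j$-faces for all $j\ge1$. The proof rests on a deterministic inequality, which says how tightly two sets of vertices must be packed when a positive fraction of the pairs between them are edges.

## 1. Introduction

In this paper we find, on the logarithmic scale, the probability that a random polytope has too many edges. The polytope is the convex hull $K_n$ of $n$ independent uniform points in a convex body $K\subset\mathbb R^d$. We consider smooth bodies in dimensions $d\ge5$.

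This model has been central to stochastic geometry since Rényi and Sulanke [14], and the typical behavior of its face numbers is well understood. Their means have order $N=n^{(d-1)/(d+1)}$ [12], and central limit theorems and variance asymptotics are available [5, 13].

Large deviations have proved harder. Vu [16] and Calka and Schreiber [4] obtained exponential bounds for the number of vertices. Grote and Thäle [8] treated all face numbers of Poisson polytopes in the ball by the method of cumulants. Their inequality bounds the probability of an excess of order $N$ in the number of edges by $\exp(-cN^{1/(d+5)})$. These results leave open both the true speed and the rate function. Our contributions are the following.

A) For $d=5$ and for all sufficiently large $d$, we establish an LDP for the number of edges with speed $\sqrt N\log N$ and an explicit rate function (Theorem 2.1). For example, in dimension five the number of facets exceeds its mean by $xn^{2/3}$ with probability
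$$\exp\Big(-\big(\tfrac13\sqrt{23x}+o(1)\big)\,n^{1/3}\log n\Big).$$
In the finitely many remaining dimensions $d\ge6$ we find the same speed, but our upper and lower constants do not match.

B) We prove a geometric inequality for arbitrary polytopes with $O(k)$ vertices and order $k^2$ edges (Proposition 4.2). It bounds from below the densities at which the two ends of a typical edge are packed.

The strategy attaining the optimal rate uses about $\sqrt N$ points in a single cap, but it does not place them near a moment curve. It uses two families. The first is cheap, since it only has to lie near a hypersurface. The second is squeezed against a manifold of higher codimension. Almost every pair of these points containing a member of the second family is then an edge.

That a single cap is responsible is an instance of the one-big-jump principle for stretched exponential tails [11]. A related localization occurs in random geometric graphs [6]. The main difficulty here is to exclude every cheaper configuration, including those whose effective dimension changes with the scale. We do this by following the supporting hyperplanes of the edges through successive depths. At each depth we use the cap-covering method [3] in a form supplied by [1]. We also use Minty's parametrization [10], as in Dudley's approximation of convex bodies [7] and in the spirit of the implicit function theorem for differences of convex functions [15].

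Section 3 deduces the LDP from two estimates for a single cap, which are proved in Section 4. Section 5 contains the technical lemmas, and Appendix A states the results that we quote.

## 2. Model description and main results

### 2.1. Preliminaries

Throughout, $d\ge5$, and $K\subset\mathbb R^d$ is a convex body of volume one whose boundary is $C^2$ with positive Gauss curvature. A *cap* is the intersection of $K$ with a closed half-space. We write $f_j$ for the number of $j$-faces. By Result A.1, $\mathbf Ef_j(K_n)=(\mu_j+o(1))N$. We set $k=\sqrt N$. The letters $c,C$ denote positive constants that may change from line to line.

For $a,b\ge0$ put
$$F(a,b)=2ab-\min(a,b)^2 .$$
This function is nondecreasing in each variable, and the sets $\{a\le b,\ F\ge t\}$ are convex. For integers $P,Q\ge1$ with $P+Q=d-2$, define
$$a_P=\frac2P,\qquad b_P=(P+2)\Big(\frac2P+\frac2Q\Big),$$
$$\Gamma_d^2=\min_P F(a_P,b_P)=\min_P\Big\{\frac{8(d-2)(P+2)}{P^2Q}-\frac4{P^2}\Big\}. \tag{2.1}$$
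Then $\Gamma_5^2=23$, and $d\,\Gamma_d^2\to32$ as $d\to\infty$. Comparing $(P,Q)$ with $(Q,P)$ shows that the minimum is attained with $P\ge Q$.

### 2.2. Large deviations for the number of edges

Let $d_0$ be the absolute constant from Lemma 4.6, which we do not compute. Set $\gamma_d=\Gamma_d$ if $d=5$ or $d\ge d_0$, and $\gamma_d=\sqrt{2/(d-2)}$ otherwise.

**Theorem 2.1.** *For every $x>0$, all limit points of*
$$-\frac{\log \mathbf P\big(f_1(K_n)\ge(\mu_1+x)N\big)}{\sqrt N\log N}$$
*lie in $[\gamma_d\sqrt{x/2},\ \Gamma_d\sqrt{x/2}]$. The corresponding quantity for the event $f_1(K_n)\le(\mu_1-x)N$ tends to infinity.*

*In particular, if $d=5$ or $d\ge d_0$, then $f_1(K_n)/N$ satisfies the LDP with speed $\sqrt N\log N$ and good rate function*
$$I(y)=\begin{cases}\Gamma_d\sqrt{(y-\mu_1)/2},& y\ge\mu_1,\\ \infty,& y<\mu_1.\end{cases}$$

**Corollary 2.2.** *Let $d=5$ and $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(1,4,5,2)$. For $1\le j\le4$ and $x>0$,*
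$$\lim_{n\to\infty}\frac{\log\mathbf P\big(f_j(K_n)\ge(\mu_j+x)n^{2/3}\big)}{n^{1/3}\log n}=-\frac13\sqrt{\frac{46x}{\kappa_j}} .$$

### 2.3. Single-cap asymptotics

Theorem 2.1 rests on the next two estimates. Let $\Pi$ be a Poisson process of intensity $n$ in $K$.

**Theorem 2.3.** *Fix $x,\Lambda>0$. Uniformly over convex bodies $E\subset K$ with $n\operatorname{vol}E\le k\log^3k$, the probability that some $S\subset\Pi\cap E$ satisfies $|S|\le\Lambda k$ and $f_1(\operatorname{conv}S)\ge xk^2$ is at most $k^{-(\gamma_d\sqrt{2x}-o(1))k}$.*

**Theorem 2.4.** *Fix $x,\varepsilon>0$. With probability at least $k^{-(\Gamma_d\sqrt{2x}+o(1))k}$, some set of $O(k)$ vertices of $K_n$ spans at least $(1-\varepsilon)xk^2$ edges of $K_n$.*

## 3. Proof of the LDP

A cap of small height $h$ has diameter of order $\sqrt h$ and volume of order $h^{(d+1)/2}$. Taking nets on $\partial K$ gives the following standard facts for small $v$.

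- There are at most $C/v$ caps of volume at most $Cv$, which we call *blocks*, such that every cap of volume at most $v$ lies in a block and each block meets at most $C$ others.
- A connected union of $L$ caps of volume at most $Cv$ lies in a cap of volume at most $C_Lv$.
- The probability that some cap of volume $v$ has no point of $\Pi$ in its interior is at most $Cv^{-1}e^{-cnv}$.

Choose $k^{1/3}=V_0<\dots<V_J=k\log^2k$ with $V_j\le V_{j-1}^{1+1/d}$ and $J=J(d)$. Blocks *of scale $j$* are those for $v=V_j/n$.

A set $\sigma\subset\Pi$ of one or two points has scale $j$ if $j$ is the least index with the following property: some cap of volume at most $V_j/n$ meets $\Pi$ exactly in $\sigma$, and has $\sigma$ in its bounding hyperplane. Such a set is a vertex or an edge of $\operatorname{conv}\Pi$. We assign it to the first block of scale $j$ containing it.

For a block $E$, let $Z_E$ be the largest number of points of $\Pi\cap E$ in convex position. Call $E$ *heavy* if $Z_E>k^{d/(d+1)}$. Let $H_i$ be the number of $i$-faces assigned to heavy blocks.

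**Lemma 3.1.** *For all $\varepsilon,M>0$ there is $\Lambda$ such that, for large $n$ and outside an event of probability at most $k^{-Mk}$,*
$$\sum_{E\text{ heavy}}Z_E\le\Lambda k,\qquad |f_i(\operatorname{conv}\Pi)-\mu_iN-H_i|\le\varepsilon N\quad(i=0,1).$$

*Proof.* The variables attached to a block depend only on the points in the blocks of the same scale that meet it. Hence the blocks split into boundedly many classes, within each of which these variables are independent.

Put $w_j=V_j^{(d-1)/(d+1)}$. For $E$ of scale $j$, Result A.2 gives
$$\mathbf P(Z_E\ge z)\le\frac{(CV_j)^z}{z!}\big(Cz^{-2/(d-1)}\big)^z\le(Cw_j/z)^{z(d+1)/(d-1)}.$$
This is at most $e^{-z}$ for $z\ge C'w_j$, and at most $k^{-z/(d+1)}$ for $z>k^{d/(d+1)}$. The exponential Markov inequality, applied in each class, now bounds the probability that the first assertion fails by $Ck^{-c\Lambda k}$.

Let $Y_E\le Z_E^2$ count the $i$-faces assigned to $E$ if $E$ is not heavy, and let $Y_E=0$ otherwise. Put $\theta=k^{-1}\log^2k$, so that $\theta Y_E\le Z_E/2$. There are three cases.

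- The event $Z_E>C'w_j$ contributes at most $\exp(-k^c)$ to $\mathbf Ee^{\theta Y_E}$.
- If $Z_E\le C'w_j$ and $j=0$, then $\theta Y_E=o(1)$.
- If $Z_E\le C'w_j$ and $j\ge1$, then $\theta Y_E=o(V_{j-1})$. Moreover, $Y_E\ne0$ requires an empty cap of volume $V_{j-1}/n$, which has probability at most $e^{-cV_{j-1}}$.

Consequently,
$$\log\mathbf Ee^{\pm\theta Y_E}\le(\pm1+o(1))\,\theta\,\mathbf EY_E+\exp(-k^c).$$
With probability $1-\exp(-k^c)$, every $i$-face has scale $0$ and no block is heavy. Thus $\sum_E\mathbf EY_E=(\mu_i+o(1))N$ by Result A.1. It follows that $|\sum_EY_E-\mu_iN|\le\varepsilon N$ except with probability $C\exp(-c\varepsilon k\log^2k)$. Finally, every $i$-face has a scale except with probability $\exp(-ck\log^2k)$. ∎

*Proof of Theorem 2.1.* Conditioning on $|\Pi|=n$ multiplies probabilities by at most $C\sqrt n$. Hence Lemma 3.1, and all upper bounds proved for $\Pi$, transfer to $K_n$. The lemma gives the assertion on the lower tail at once.

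For the upper bound on the upper tail, we may work on the event in Lemma 3.1 and assume $H_1\ge(x-\varepsilon)k^2$. Heavy blocks with $Z_E\le\varepsilon k/\Lambda$ carry at most $\varepsilon k^2$ edges in total. There are at most $\Lambda^2/\varepsilon$ other heavy blocks, and they can be chosen in polynomially many ways.

Fix such a choice, and let $E_1,\dots,E_L$ be the components of their union. Each $E_l$ contains at most $\Lambda k$ vertices. These span at least $x_lk^2$ edges, where $\sum x_l\ge x-3\varepsilon$ and the $x_l$ belong to a fixed finite set. The restrictions of $\Pi$ to the $E_l$ are independent. Apply Theorem 2.3 to each $\operatorname{conv}E_l$, use $\sum\sqrt{x_l}\ge\sqrt{\sum x_l}$, and let $\varepsilon\to0$. Since $k\log k=\frac12\sqrt N\log N$, this gives the required bound.

For the lower bound, intersect the event in Theorem 2.4 with that in Lemma 3.1, taking $M>\Gamma_d\sqrt{2x}$. Each of the $O(k)$ vertices lies in boundedly many blocks, so only $O(k^{1+d/(d+1)})$ of their edges are assigned to blocks that are not heavy. Therefore $H_1\ge(1-\varepsilon-o(1))xN$. As $x$ and $\varepsilon$ are arbitrary, the bound follows.

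When $\gamma_d=\Gamma_d$, these tail estimates imply the LDP, because $I$ is continuous and strictly increasing on $[\mu_1,\infty)$. ∎

*Proof of Corollary 2.2.* The polytope is almost surely simplicial. The Dehn–Sommerville relations [17] read
$$f_2=4f_1-10f_0+20,\qquad f_3=5f_1-15f_0+30,\qquad f_4=2f_1-6f_0+12 .$$
In Lemma 3.1 we have $H_0\le\Lambda k=o(N)$. Thus deviations of $f_0$ are negligible at our speed, and Theorem 2.1 applies. ∎

## 4. Tail asymptotics for the edges in a single cap

### 4.1. Key auxiliary results

**Definition 4.1.** A *region of complexity $M$* is the intersection of the unit ball with a set given by a formula in unions and intersections that involves $M$ closed half-spaces, counted with repetition. A finite subset $A$ of the unit ball is *$a$-concentrated* if some region $U$, of some complexity $M\ge1$, satisfies
$$|A\cap U|\ge\max\{M\log k,\ k^{1+a}\operatorname{vol}U\}.$$

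The first requirement makes the cost of describing $U$ negligible. The second makes each point of $A\cap U$ cost a factor $k^{-a}$ under a Poisson process of density $k$.

**Proposition 4.2.** *Fix $\delta,\Lambda,a,b>0$ with $F(a,b)<\gamma_d^2$, and let $k$ be large. Let $S$ be a subset of the unit ball with $|S|\le\Lambda k$, and let $A,B\subset S$. If at least $\delta k^2$ pairs in $A\times B$ are edges of $\operatorname{conv}S$, then $A$ is $a$-concentrated or $B$ is $b$-concentrated.*

**Lemma 4.3.** *Let $w_1,\dots,w_L\ge0$ and $\gamma>0$. At most $\gamma^{-2}(\sum w_i)^2$ ordered pairs $(i,j)$ satisfy $F(w_i,w_j)\ge\gamma^2$.*

We prove the proposition in Section 4.3 and the lemma in Section 5.1.

### 4.2. Proof of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* Map $E$ affinely onto a subset of the unit ball of volume at least $c$. The process then has density at most $k^{1+o(1)}$.

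Fix a small $\varepsilon>0$ and a multiple $H$ of $\varepsilon$ with $H\ge\Lambda\gamma_d\sqrt{2x}/\varepsilon$. A *grid region* is one whose half-spaces have bounded coefficients that are multiples of $k^{-H-3}$. There are at most $k^{O(M)}$ grid regions of complexity $M$. Every region of complexity $M$ lies in one of them whose volume is larger by at most $CMk^{-H-3}$.

Suppose that $S$ exists. For $w=H,H-\varepsilon,\dots,\varepsilon$ in turn, repeat the following as long as possible: find a grid region showing that the remaining points are $w$-concentrated, remove the points in it, and give them weight $w$. Points never removed have weight zero. By construction, for $w<H$ the points of weight $w$ are not $(w+2\varepsilon)$-concentrated.

We claim that the total weight is at least
$$\big(\gamma_d\sqrt{2x-3\varepsilon}-2\varepsilon\Lambda\big)k. \tag{4.1}$$
We may assume that it is at most $\gamma_d\sqrt{2x}\,k$. Then at most $2\varepsilon k^2$ ordered edges contain a point of weight $H$. By Proposition 4.2, all but $\varepsilon k^2$ of the other ordered edges have weights satisfying $F(w+2\varepsilon,w'+2\varepsilon)\ge\gamma_d^2$. Lemma 4.3 gives (4.1).

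The regions used have total complexity at most $\Lambda k/\log k$. Hence there are $e^{O(k)}$ possible lists of regions $U_i$, weights $w_i$ and numbers $n_i$ of removed points. A given list occurs with probability at most
$$\prod_i\frac{(k^{1+o(1)}\operatorname{vol}U_i)^{n_i}}{n_i!}\le k^{-\sum_i w_in_i+o(k)} .$$
Use (4.1), sum over the lists, and let $\varepsilon\to0$. ∎

*Proof of Theorem 2.4.* Take $P\ge Q$ attaining (2.1). We choose small constants $\varepsilon',\rho,\kappa$ in this order, and put $\omega=\kappa^2k^{-2/P}$.

Use coordinates $(y,u,w,z)\in\mathbb R^Q\times\mathbb R^P\times\mathbb R\times\mathbb R$. For $y=(t,v)$ in or near $\mathcal Y=[1,2]\times[0,1]^{Q-1}$, let
$$g(y)=\big((t^3,tv,0),\ t^2,\ t^4+|v|^2\big)\in\mathbb R^P\times\mathbb R\times\mathbb R .$$
Set
$$k_A=\big\lceil\sqrt{2x}\,k\,(b_P-a_P)/\Gamma_d\big\rceil,\qquad k_B=\big\lceil\sqrt{2x}\,k\,a_P/\Gamma_d\big\rceil .$$
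Choose $k_A$ points $\xi_i$ in the ball of radius $\rho$ in $\mathbb R^P$ from a grid with spacing of order $k^{-1/P}$. Choose $k_B$ points $y_j=(t_j,v_j)\in\mathcal Y$ from a grid with spacing of order $k^{-1/Q}$. Define disjoint sets
$$A_i=\{(y,w\xi,w,w|\xi|^2+e):\ y\in\mathcal Y,\ 1\le w\le2,\ |\xi-\xi_i|\le\kappa k^{-1/P},\ |e|\le\omega\},$$
$$B_j=\{(y,\omega(g(y)+e)):\ |y-y_j|\le\kappa k^{-1/Q},\ e\in\mathbb R^{P+2},\ |e|\le\kappa^2k^{-2/Q}\}.$$
Their volumes have order $k^{-1-a_P}$ and $k^{-1-b_P}$, respectively. Place one point in each set. We use the fact that two vertices of a polytope span an edge if they are the only vertices in some open half-space.

*Edges between the families.* Let
$$L_i=z-2\xi_i\cdot u+(|\xi_i|^2-\kappa k^{-2/P})w .$$
Since $\rho$ is small, $L_i\circ g$ is uniformly convex. Let $\ell_{ij}$ be its tangent affine function at $y_j$, and consider
$$L_i-\omega\big(\ell_{ij}(y)+\kappa k^{-2/Q}\big). \tag{4.2}$$
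On the first family this equals $w(|\xi-\xi_i|^2-\kappa k^{-2/P})+O(\omega)$. On the second it equals $\omega$ times
$$(L_i\circ g-\ell_{ij})(y)-\kappa k^{-2/Q}+O(\kappa^2k^{-2/Q}).$$
So (4.2) is negative on $A_i\cup B_j$ and positive on all the other sets. Reversing the sign of one of the two terms linear in $\kappa$ isolates a single point. Thus all the points are vertices, and every pair from different families is an edge.

*Edges within the second family.* Suppose $|t_j-t_l|\ge\varepsilon'$. Let $\bar v(t)$ be the affine function equal to $v_j$ at $t_j$ and to $v_l$ at $t_l$. The polynomial
$$(t-t_j)^2(t-t_l)^2+|v-\bar v(t)|^2$$
is at least $c(\varepsilon')\operatorname{dist}(y,\{y_j,y_l\})^2$. It can be written as $L(g(y))+\ell(y)$, where $\ell$ is affine and $L$ is linear, with $z$-coefficient $1$ and $w$-coefficient at least $6$. Hence
$$L+\omega\big(\ell(y)-\kappa k^{-2/Q}\big) \tag{4.3}$$
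is negative on $B_j\cup B_l$ and positive on the rest of the second family. It is positive on the first family because $\rho$ is small. In total we obtain at least
$$k_Ak_B+(1-O(\varepsilon'))k_B^2/2\ge(1-\varepsilon)xk^2$$
edges.

*Placement in $K$.* Take a cap of volume $k/n$. By John's theorem, choose affine coordinates in which it lies between the balls of radii $1$ and $d$ about the origin, below its horizontal base. Shrink our configuration by a small constant factor $c$ in $(y,u,w)$ and by $c^2$ in the vertical coordinate $z$.

The functions (4.2) and (4.3) have $z$-coefficient $1$ and bounded coefficients. After the shrinking they are therefore positive on the base. Each is negative somewhere in the cap, so by convexity each is positive on the rest of $K$.

It thus suffices that each of our sets contains exactly one sample point and that the cap contains no others. This has probability
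$$e^{O(k)}k^{-a_Pk_A-b_Pk_B}=k^{-(\Gamma_d\sqrt{2x}+o(1))k}.\qquad ∎$$

### 4.3. Proof of Proposition 4.2

We need three lemmas, which are proved in Section 5. In the first two, constants depend only on $d$.

**Lemma 4.4.** *There is $C_0\ge3$ with the following property. Let $\Omega$ be a convex body, $h>0$ and $\lambda\ge2$. Let $W$ be a finite family of affine functions with $h\le\sup_\Omega|\varphi|\le C_0h$. Suppose that*
$$\Omega'=\{x\in\Omega:\varphi(x)\ge-h/\lambda\text{ for all }\varphi\in W\}$$
*has interior and contains a zero of each $\varphi\in W$. Then $W$ can be partitioned into classes $W'$, with convex bodies $\Omega_{W'}\subset\Omega$, such that:*

1. *for $\varphi\in W'$, the body $\Omega_{W'}$ contains $\Omega'\cap\{\varphi\le h/\lambda\}$, and $|\varphi|\le C_0h/\lambda$ on it;*
2. *$\sum_{W'}\operatorname{vol}\Omega_{W'}\le C\lambda^{-1}\operatorname{vol}\Omega$;*
3. *a subfamily lying within $h/\lambda$, uniformly on $\Omega$, of an $r$-dimensional linear space of affine functions meets at most $C\lambda^{(r-2)_+/2}\log\lambda$ classes.*

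**Lemma 4.5.** *Let $R\ge2$, $0<h\le1$, $1\le r\le d$ and $Z\subset[-1,1]^d$. Suppose that each $z\in Z$ has an affine map $\varphi_z:\mathbb R^d\to\mathbb R^r$ whose components are nonnegative on $Z$ and at most $h$ at $z$. Suppose also that the $r$ singular values of its linear part lie in $[1/R,R]$. Then $Z$ is covered by at most $R^Ch^{-(d-r)/2}$ parallelepipeds, each of volume at most $R^Ch^{(d+r)/2}$.*

For the third lemma, let $r,s$ be right-continuous step functions with values in $\{1,\dots,d\}$. Let $p,q$ be continuous, piecewise linear and nondecreasing, with
$$p(0)=q(0)=0,\qquad p'\le(r-2)_+/2,\qquad q'\le(s-2)_+/2 . \tag{4.4}$$
Suppose that $p$ and $q$ first reach $1$ at times $X$ and $Y$, respectively. Consider the following conditions on numbers $a,b$.

**(P1)** For $0\le\tau\le Y$, we have $b\ge\tau+p(\tau)+r(\tau)(Y-\tau)$.

**(P2)** For $0\le\tau<Y$, we have $r(\tau)<d$ and
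$$b\ge\tau+p(\tau)+\frac{2r(\tau)(1-q(\tau))}{d-r(\tau)} .$$

**(P3)** There is $T\in[0,X]$ such that $s=1$ on $[0,T)$ and $a\ge2X-T$. If $T>0$, then $R=\max_{[0,T)}r$ satisfies $R<d$ and
$$b\ge\int_0^Tr(\tau)\,d\tau+\frac{2R}{d-R}.$$

**Lemma 4.6.** *There is an absolute constant $d_0$ for which the following holds. If (P1)–(P3) are satisfied, together with their mirror images obtained by exchanging $(a,p,r,X)$ and $(b,q,s,Y)$, then $F(a,b)\ge\gamma_d^2$.*

*Proof of Proposition 4.2.* Suppose that there are counterexamples along a sequence $k\to\infty$. Let $G\subset A\times B$ be the bipartite graph of edges. For each edge $\sigma$ fix an affine function $\varphi_\sigma$ with unit gradient that is nonnegative on $S$ and vanishes at both ends of $\sigma$.

Fix a small $\Delta>0$ and an integer $J$ with $J\Delta\ge a+b+1$. Put $\lambda=k^\Delta$ and $h_j=\lambda^{-j}$. In this proof the constants in $O(\cdot)$ depend only on $d$, and $x\preceq y$ means $x\le\lambda^{O(1)}y$ for large $k$. A subgraph is *dense* if it has $k^{2-o(1)}$ edges. We pass to subsequences freely.

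We use the following device twice. Suppose that finitely many quantities attached to a subgraph lie between fixed powers of $k$ and cannot increase when edges are deleted. Minimize the limit of the sum of their base-$k$ logarithms over all subsequences and dense subgraphs. A diagonal argument shows that the minimum is attained. After replacing $G$ by a minimizer, the quantities are *stable*: passing to a dense subgraph changes each by a factor $k^{o(1)}$ only.

**Step 1: cells.** For a subgraph $G'$ let
$$D_j(G')=\{v:|v|\le1,\ |\nabla\varphi_\sigma\cdot v|\le h_j\text{ for all }\sigma\in G'\}.$$
Stabilize the quantities $1/\operatorname{vol}D_j$, $j\le J$, and from now on let $D_j$ denote the resulting bodies. They are symmetric and convex, so
$$D_j\subset D_j(G')\subset k^{o(1)}D_j\quad\text{for every dense }G'\subset G. \tag{4.5}$$

We construct nested partitions of the edges into *cells* of levels $0,\dots,J$. A cell $W$ of level $j$ carries a convex body $\Omega_W$ with two properties. First, $|\varphi_\sigma|\le C_0h_j$ on $\Omega_W$ for $\sigma\in W$. Second, $x+D_j\subset\Omega_W$ for each end $x$ of an edge in $W$.

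At level $0$ take all edges and the ball of radius $2$. Then apply Lemma 4.4 repeatedly. Its hypotheses hold because $D_j$ contains the ball of radius $h_j$, and its first conclusion preserves the two properties. At level $j$ we have
$$\sum_W\operatorname{vol}\Omega_W\preceq h_j. \tag{4.6}$$
To *normalize* a cell, we divide its functions by $h_j$ and choose affine coordinates in which $\Omega_W$ lies in $[-1,1]^d$ and contains a ball of radius $c$.

**Step 2: the profile.** A *$B$-star* of level $j$ consists of all edges in one cell $W$ of level $j$ that share their end in $B$. Its *rank* is the least dimension of a linear space of affine functions approximating all its functions within $h_j/\lambda$ on $\Omega_W$. The rank lies in $\{1,\dots,d\}$. Define $A$-stars in the same way.

Keeping the cells fixed, stabilize the maximal size and the maximal value of $k^{\mathrm{rank}}$ for both kinds of stars at each level. At level $j$, write these maxima as follows:

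- $B$-stars have maximal size $k^{1-p_j+o(1)}$ and maximal rank $r_j$;
- $A$-stars have maximal size $k^{1-q_j+o(1)}$ and maximal rank $s_j$.

Density gives $p_0=q_0=0$. Put $r=r_j$ and $s=s_j$ on $[j\Delta,(j+1)\Delta)$, and interpolate $p(j\Delta)=p_j$ and $q(j\Delta)=q_j$ linearly. Lemma 4.4(3) gives (4.4).

In any dense subgraph, all but a vanishing fraction of the edges lie in stars of maximal rank whose size is within a factor $\lambda$ of the maximum. Indeed, the other edges cannot form a dense subgraph, by stability.

In a normalized cell, a star of rank $r$ contains $r$ functions whose gradient matrix has singular values in $[c\lambda^{-d},C]$. To find them, choose each function at distance more than $1/\lambda$ from the span of the previous ones, and recall that they have a common zero. We call such an $r$-tuple a *witness*.

Let $\kappa=1-C_1\Delta$, where $C_1=C_1(d)$ is large.

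**Step 3: the first inequality.** We show that, if $j\le l$ and $q_l\le\kappa$, then
$$b+O(\Delta)\ge j\Delta+p_j+r_j(l-j)\Delta. \tag{4.7}$$

Delete the $A$-stars of level $l$ with fewer than $k^{1-q_l}/\lambda$ edges. The number of those that remain is $\preceq k^{1+q_l}$.

In each normalized cell of level $j$, sort the gradients into $\lambda^{O(1)}$ *bins* of diameter $\lambda^{-d-1}$. Split the $B$-stars of level $j$ according to the bins, and delete the parts with fewer than $k^{1-p_j}\lambda^{-C}$ edges. For $C$ large, stability shows that a dense graph remains. Hence there are $\succeq k^{1+p_j}$ pairs $(\beta,W)$, with $\beta\in B$ and $W$ of level $j$, whose star contains a witness of length $r_j$. Call a tuple of bins *good* if it contains such a witness.

Select each point of $A$ independently with probability $\min(1,k^{p_j-1}\lambda^{C+1})$. With positive probability, every remaining part contains an edge with a selected end, and the number of level-$l$ stars at selected points is $\preceq k^{p_j+q_l}$. Fix such a selection. From each of these stars keep one *representative* function in each bin that it meets.

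For a normalized cell $W$ of level $j$, let $U_W$ be the set of $x\in[-1,1]^d$ with two properties:

- all representatives in $W$ are nonnegative at $x$;
- in some good tuple, each bin has a representative that is at most $C_0h_l/h_j$ at $x$.

For each pair $(\beta,W)$ found above we have $\beta\in U_W$. By Lemma 4.5, $\operatorname{vol}U_W\preceq(h_l/h_j)^{r_j}\operatorname{vol}\Omega_W$. Return to the original coordinates, let $M_W$ be the complexity of $U_W$, and sum over the cells having a good tuple. Using (4.6), we get
$$\sum|B\cap U_W|\succeq k^{1+p_j},\qquad\sum M_W\preceq k^{p_j+q_l},\qquad\sum\operatorname{vol}U_W\preceq h_j(h_l/h_j)^{r_j}.$$
For some $W$, both ratios $|B\cap U_W|/M_W$ and $|B\cap U_W|/\operatorname{vol}U_W$ are at least one third of the corresponding ratios of sums. The first exceeds $\log k$, since $q_l\le\kappa$. As $B$ is not $b$-concentrated, the second gives (4.7).

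By (4.7) with $j=l$ and its mirror image, $p$ and $q$ reach $\kappa$ before time $J\Delta-1/2$. Let $X$ and $Y$ be the first times at which they do so.

**Step 4: the second inequality.** Suppose $q_j\le\kappa$. At level $j$, delete the $B$-stars of rank less than $r_j$, and then the $A$-stars with fewer than $k^{1-q_j}/\lambda$ edges. Let $Z_W$ be the set of $B$-ends of the remaining edges in $W$.

Each nonempty $Z_W$ has size $\succeq k^{1-q_j}$, and $\sum_W|Z_W|\succeq k^{1+p_j}$. By (4.6), some $W$ satisfies
$$|Z_W|/\operatorname{vol}\Omega_W\succeq k^{1+j\Delta+p_j}.$$
Every point of $Z_W$ has a witness vanishing at it, so Lemma 4.5 applies with any $h$. If $r_j=d$, letting $h\to0$ shows that $B$ is $b$-concentrated. Thus $r_j<d$.

Choose $h$ so that $h^{-(d-r_j)/2}=k^{1-q_j}\lambda^{-C}$. For $C$ large, the fullest parallelepiped contains at least $\lambda$ points. Its density is $\succeq h^{-r_j}|Z_W|/\operatorname{vol}\Omega_W$. Therefore
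$$b+O(\Delta)\ge j\Delta+p_j+\frac{2r_j(1-q_j)}{d-r_j}. \tag{4.8}$$

**Step 5: the third inequality.** If $s_0\ge2$, put $T=0$. Otherwise let $j\le J$ be maximal with $s_0=\dots=s_j=1$, and put
$$T=\min\{X,\ (j-d-2)_+\Delta\}.$$
Apply the mirror image of (4.7) at the first level with $s\ge2$, or at the last level before time $X$ if that comes earlier. This gives
$$a+O(\Delta)\ge2X-T. \tag{4.9}$$

Now suppose $T>0$, and let $R=\max_{[0,T)}r$. By Lemma 4.4(3), the edges at any $\alpha\in A$ lie in $k^{o(1)}$ cells of level $j$. Passing to a dense subgraph, we may assume that they lie in a single cell, and that every non-isolated vertex has degree $k^{1-o(1)}$.

Since $s_j=1$, the functions of two edges $\sigma,\sigma'$ at $\alpha$ are proportional on the body of that cell, up to an error $Ch_j/\lambda$. Hence
$$|\nabla\varphi_{\sigma'}\cdot v|\le C|\nabla\varphi_\sigma\cdot v|+Ch_j/\lambda\qquad(v\in D_j). \tag{4.10}$$

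Let $\mathcal E$ be the John ellipsoid of $D_j$, with semiaxes $\ell_1\le\dots\le\ell_d\le1$. In the original coordinates, the gradients of a witness of level $i$ have singular values at least $c\lambda^{-d}h_i$. So $\ell_{r_i}\le C\lambda^dh_j/h_i$. Multiplying these estimates, each at the first level where the rank reaches the relevant index, gives
$$\operatorname{vol}D_j\preceq k^{-\int_0^Tr}. \tag{4.11}$$
They also show that the span $H$ of the $R$ shortest axes satisfies $|v|\le1/\lambda$ on $H\cap\mathcal E$.

We claim that, for each non-isolated $\beta\in B$ and each $v\in H\cap\partial\mathcal E$, some edge $\sigma$ at $\beta$ has $|\nabla\varphi_\sigma\cdot v|>h_j/\lambda$. Suppose not. Let $G'$ consist of all edges at neighbors of $\beta$. This graph is dense, and (4.10) gives $c\lambda v\in D_j(G')$, contradicting (4.5).

In coordinates making $\mathcal E$ the unit ball, each $\beta$ therefore has $R$ functions $\varphi_\sigma/h_j$ whose gradients have singular values in $[c\lambda^{-d},C]$.

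By the Cauchy–Schwarz inequality, there are $\beta_0\in B$ and a set $Z\subset B$ of size $k^{1-o(1)}$ whose points each have $k^{1-o(1)}$ common neighbors with $\beta_0$. For $\beta\in Z$, let $G'$ consist of all edges at these common neighbors. The body of the cell of each such edge contains both $\beta$ and $\beta_0$. Hence $\beta-\beta_0\in CD_j(G')$, and (4.5) gives $Z\subset\beta_0+\lambda\mathcal E$.

Apply Lemma 4.5 to $Z$ in this ellipsoid, exactly as in Step 4. Together with (4.11), this yields $R<d$ and
$$b+O(\Delta)\ge\int_0^Tr+\frac{2R}{d-R}. \tag{4.12}$$

**Conclusion.** The same arguments apply with $A$ and $B$ exchanged. Divide time, $p$ and $q$ by $\kappa$. By (4.7)–(4.9) and (4.12), the hypotheses of Lemma 4.6 then hold for $(a+O(\Delta))/\kappa$ and $(b+O(\Delta))/\kappa$. Letting $\Delta\to0$ gives $F(a,b)\ge\gamma_d^2$, a contradiction. ∎

## 5. Additional technical lemmas and proofs

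### 5.1. Proof of Lemma 4.3

Let $L_0$ be the number of weights that are at least $\gamma$, and let $\Sigma$ be the sum of the others. Call two indices partners if they form a counted pair. Two indices with weights below $\gamma$ are never partners. If no such index has a partner, the count is at most $L_0^2$ and we are done.

Otherwise, among the indices with weight in $(0,\gamma)$, choose one maximizing $m/w$, where $w$ is its weight and $m$ is its number of partners. The count is at most $L_0^2+2\Sigma m/w$. The $m$ partners have weight at least $w'=(\gamma^2/w+w)/2\ge\gamma$. Hence
$$\Big(\sum w_i\Big)^2\ge\big(\gamma(L_0-m)+w'm+\Sigma\big)^2\ge\gamma^2L_0^2+(w'm+\Sigma)^2-\gamma^2m^2 .$$
By the arithmetic–geometric mean inequality, the last two terms sum to at least
$$2m\Sigma\big(w'+\sqrt{w'^2-\gamma^2}\big)=2m\Sigma\gamma^2/w.\qquad ∎$$

### 5.2. Proof of Lemma 4.4

Scale the functions so that $h=\lambda$. Put $K_\varphi(t)=\Omega'\cap\{\varphi\le t\}$ and $K_\varphi=K_\varphi(1)$. For $t\ge1$, the set $K_\varphi(t)$ lies in the $t$-fold dilate of $K_\varphi$ about a zero of $\varphi$. Consequently $\operatorname{vol}K_\varphi(t)\le t^d\operatorname{vol}K_\varphi$. Also, if $\psi\in W$ is at most $C$ on $K_\varphi$, then it is at most $(C+1)t$ on $K_\varphi(t)$.

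Call $\varphi,\psi$ *close* if $\psi\le C$ on $K_\varphi$ and $\varphi\le C$ on $K_\psi$. By the preceding remarks, closeness is transitive up to a change of constant, and close functions have caps of comparable volume.

Let $E_\varphi$ be the John ellipsoid of $K_\varphi$, shrunk by one half about its center. Suppose that $y\in E_\varphi\cap E_\psi$. The translate of $E_\psi$ centered at $y$ lies in $\Omega'$. Since $\varphi\ge-1$ there and $\varphi(y)\le1$, we get $\varphi\le4d+3$ on $K_\psi$. By symmetry, $\varphi$ and $\psi$ are close.

Choose a maximal family of functions with disjoint ellipsoids. Assign every function to a member $\psi$ of this family whose ellipsoid meets its own, and give that class the body $K_\psi(4d+3)$. This proves (1), with $C_0$ depending only on $d$.

For (2), put $\Omega$ in John position. All gradients then have length at least $c\lambda$. The disjoint ellipsoids therefore lie within distance $C/\lambda$ of $\partial\Omega'$, and their total volume is at most $C/\lambda$.

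For (3), note first that mutually close functions meet only boundedly many classes. Indeed, the disjoint ellipsoids of those classes lie in a common set $K_\varphi(C)$ and have volumes comparable to it.

Replace each function of the subfamily by its approximation in the $r$-dimensional space. After multiplication by positive factors of order one, the approximations lie in boundedly many affine hyperplanes of that space. Let $\Xi$ be the convex hull of those in one hyperplane. It has dimension at most $r-1$. Its members are at least $-C$ on $\Omega'$ and at most $C\lambda$ in absolute value on $\Omega$. Thus the members of its $(1+1/\lambda)$-dilate about its centroid are at least $-C'$ on $\Omega'$.

Cover $\Xi$ by $C\lambda^{(r-2)_+/2}\log\lambda$ bodies as in Result A.3. For $x\in\Omega'$, the affine map $\xi\mapsto\xi(x)+C'$ is nonnegative on the double of each body. Its values on the body itself are therefore comparable, with constants depending only on $d$. So functions belonging to the same body are close, which proves (3). ∎

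### 5.3. Proof of Lemma 4.5

Split $Z$ into $R^C$ classes, in each of which the linear parts are within $\rho/R$ of one of them, say $\Phi$. Here $\rho=\rho(d)$ is small. Within one class, use as coordinates $w=\Phi x$ and the orthogonal projection $t$ of $x$ onto $\ker\Phi$. The linear part of $\varphi_z$ is then $M_z(w-T_zt)$, where $M_z-\mathrm{Id}$ and $T_z$ have norm at most $2\rho$.

For $z=(t,w)$ and $z'=(t',w')$ in the class, set
$$E(z,z')=w'-w-T_z(t'-t).$$
Every component of $M_zE(z,z')=\varphi_z(z')-\varphi_z(z)$ is at least $-h$. Writing $\ell$ for the sum of the components, we obtain
$$\|E(z,z')\|_1\le2\ell(E(z,z'))+4rh .$$
Define $g_z$ by $\ell(T_zt)=g_z\cdot t$. Adding the last inequality to the one with $z$ and $z'$ exchanged gives
$$\|E(z,z')\|_1\le2(g_{z'}-g_z)\cdot(t'-t)+8rh. \tag{5.1}$$

Group the points according to the cube of side $\sqrt h$ containing $t+g_z$. There are at most $Ch^{-(d-r)/2}$ groups. The scalar product in (5.1) is at least $-4rh$, so within a group
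$$|t'-t|^2+|g_{z'}-g_z|^2\le Ch .$$
Then (5.1) gives $\|E(z,z')\|_1\le Ch$. In the original coordinates, each group thus lies in a parallelepiped of volume at most $CR^rh^{(d-r)/2+r}$. ∎

### 5.4. Proof of Lemma 4.6

**All dimensions.** By (4.4), $X,Y\ge2/(d-2)$. By (P1) and its mirror image,
$$a\ge X+q(X),\qquad b\ge Y+p(Y). \tag{5.2}$$
One of $q(X)$ and $p(Y)$ is at least $1$. Hence $\max(a,b)\ge1$, and $F(a,b)\ge ab\ge2/(d-2)$.

**Dimension five.** Let $Z=\min(X,Y)$. By (P2) and its mirror image, $r,s\le4$ before time $Z$. So $p',q'\le1$ there, and $Z\ge1$. At all times $p',q'\le3/2$. We repeatedly use the monotonicity of $F$ and the convexity of $\{a\le b,\ F\ge23\}$.

Suppose first that $r,s\le3$ on $[0,Z)$. By symmetry take $Z=X$, so that $X\ge2$. Apply (P1) at the first time at which $r=3$. If $q(X)>0$, apply its mirror image at the first time at which $s=3$, and otherwise use (5.2). This gives
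$$b\ge6+3(Y-X)\ge8-2q(X),\qquad a\ge2+4q(X).$$
These lower bounds trace the segment from $(2,8)$ to $(6,6)$, on which $F\ge28$.

Otherwise, let $t<Z$ be the first time at which $r$ or $s$ equals $4$. By symmetry assume $r(t)=4$. Put $\nu=p(t)$, $\mu=q(t)$ and $M=\max(\mu,\nu)$. Then $t\ge2M$, and (P2) gives
$$b\ge8+2M+\nu-8\mu. \tag{5.3}$$

*Case 1: $s\le2$ on $[0,t]$.* Here $\mu=0$ and $b\ge8$. Take $T$ from (P3).

If $T\le t$, then $Z-t\ge1-\nu$ gives $a\ge t+2(1-\nu)\ge2$. Hence $F\ge28$.

If $T>t$, then $R=4$. Since $r\ge4p'$ on $[0,T)$, we have $b\ge8+4p(T)$. Also $q(T)=0$, so $Z-T\ge1-p(T)$ and $a\ge2-p(T)$. These bounds trace the segment from $(2,8)$ to $(1,12)$, on which $F\ge23$.

*Case 2: $s\ge3$ somewhere on $[0,t]$.* Both slopes are at most $1$ until time $t+1-M$, and at most $3/2$ afterwards. Hence $3(X-t)\ge3-M-2\nu$. The first time $\eta$ with $s(\eta)\ge3$ satisfies $t-\eta\ge2\mu$. The mirror image of (P1) at $\eta$ gives
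$$a\ge t+2(t-\eta)+3(X-t)\ge3+M+4\mu-2\nu. \tag{5.4}$$
In the same way,
$$b\ge3+M+4\nu-2\mu. \tag{5.5}$$
Thus $a,b\ge2$. By (5.3) and (5.4), $5a+3b\ge39$.

- If $a\le b$, it suffices to check the points $(2,29/3)$ and $(39/8,39/8)$. At both, $F>23$.
- If $3\le b\le a$, it suffices to check $(6,3)$ and $(39/8,39/8)$. Again $F>23$.
- If $b\le3$, then (5.3) gives $\mu\ge5/6$ and (5.5) gives $\nu\le\mu/4$. By (5.4), $a\ge3+9\mu/2\ge27/4$, and $F(27/4,2)=23$.

**High dimensions.** Suppose that $F(a,b)<\Gamma_d^2$ along a sequence $d\to\infty$, with $a\le b$ by symmetry. Since $ab\le(32+o(1))/d$, $a\ge2/d$ and $b\ge1$, we have $a=O(1/d)$ and $b=O(1)$. Hence
$$d\,ab\le16+o(1). \tag{5.6}$$
By (5.2), $q\le a<1$ on $[0,X]$.

Take $T$ and $R$ from (P3), and put $m=1-p(T)$. On $[T,X)$, condition (P2) gives $d/r\ge1+2(1-a)/(b-p)$. Since $p'\le r/2$, Jensen's inequality yields
$$d(X-T)\ge2m\Big(1+\frac{2(1-a)}{b-1+m/2}\Big). \tag{5.7}$$

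If $m<1$, then $P=R-2\ge1$, and we set $Q=d-R\ge1$. On $[0,T)$ we have $p'\le P/2$ and $r\ge2p'(P+2)/P$. Therefore
$$T\ge\frac{2(1-m)}P,\qquad b\ge(P+2)\Big(\frac{2(1-m)}P+\frac2Q\Big). \tag{5.8}$$
The second inequality implies $d/R\ge1+2/(b-2+2m)$. So
$$dT\ge2(1-m)\Big(1+\frac2{b-2+2m}\Big), \tag{5.9}$$
and this also holds when $m=1$.

Let $\theta=(2-2m+m^2)/(1+m)$. This is the mean of $2-2m$ and $1-m/2$ with weights $1-m$ and $2m$. Insert (5.7) and (5.9) into $a\ge T+2(X-T)$ and use convexity. We obtain
$$\frac{d\,ab}{1-a}\ge2(1+m)\,b\Big(1+\frac2{b-\theta}\Big)\ge4\Big(\sqrt{1-m+m^2/2}+\sqrt{1+m}\Big)^2, \tag{5.10}$$
where the last step minimizes over $b>\theta$.

The right side equals $16$ at $m=0$. It exceeds $16$ for $0<m\le1$, since this is equivalent to $\sqrt{1+m}>1+m/2-m^2/8$. Thus (5.6) forces $m\to0$. Asymptotic equality in (5.10) then gives $b\to4$ and $da\to4$. As $T\le a$, the two inequalities in (5.8) give $P/d\to1/2$.

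We can now compare with the exact values for this $P$. By (5.7) and (5.8),
$$a\ge a_P\big(1+(\tfrac23-o(1))m\big),\qquad b\ge b_P\big(1-(\tfrac12+o(1))m\big).$$
Since $m\to0$ and $a_P/b_P\to0$, it follows that
$$F(a,b)\ge F(a_P,b_P)\big(1+(\tfrac16-o(1))m\big)\ge\Gamma_d^2$$
for large $d$. This contradiction proves the existence of $d_0$. ∎

## Appendix A. Results from convex and stochastic geometry

**Result A.1** ([12]). *For $K$ as in Section 2.1 and $0\le j<d$, there is $\mu_j=\mu_j(K)>0$ such that $\mathbf Ef_j(K_n)=(\mu_j+o(1))n^{(d-1)/(d+1)}$.*

Conditioning on $|\Pi|$ gives the same asymptotics for $\operatorname{conv}\Pi$.

**Result A.2** ([2]). *The probability that $z$ independent uniform points in a convex body in $\mathbb R^d$ are in convex position is at most $(Cz^{-2/(d-1)})^z$, where $C$ depends only on $d$.*

**Result A.3** ([1]). *Let $\Xi\subset\mathbb R^m$, $m\ge2$, be a convex body with centroid $0$, and let $0<\varepsilon\le1$. Then $\Xi$ is covered by at most $C_m\varepsilon^{-(m-1)/2}$ convex bodies whose doubles about their own centroids lie in $(1+\varepsilon)\Xi$.*

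For $m=1$, a dyadic subdivision gives such a cover by $O(\log(2/\varepsilon))$ intervals.
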